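\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{\bf A Short Proof That Limit Measures of Stochastic Ordinary Differential Equations Avoid Repellers and Saddle Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}:
Xu, Chen and Jiang proved that the stationary measures of a diffusion with small nondegenerate noise are exponentially small near a repeller that can be left at no cost, and near a chain of equivalent classes that leads to an attractor. We obtain both theorems from one short argument. It rests on a pathwise Gronwall estimate that applies backward as well as forward in time, so that repellers and attractors are treated together. No large deviations principle is used. Consequently the uniform large deviations principle and the positivity hypothesis on the action, which the original theorems assume, can both be dropped.

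\medskip
\noindent\textbf{AMS Subject Classification}: Primary 60H10, 60B10; Secondary 37B35, 37C70.

\noindent\textbf{Keywords}: stationary measure; limit measure; repeller; attractor; saddle chain; quasipotential.

\section{Introduction}

We consider the diffusion on $\R^r$ given by
\begin{equation}\label{sde}
\dd X^\eps_t=b(X^\eps_t)\,\dd t+\eps\sigma(X^\eps_t)\,\dd w_t ,
\end{equation}
with $w$ an $r$-dimensional Wiener process, together with the noiseless equation
\begin{equation}\label{ode}
\dot x=b(x).
\end{equation}
A \emph{limit measure} is a weak limit of stationary measures $\mu^{\eps_j}$ of \eqref{sde} along a sequence $\eps_j\to0$. The question is which invariant sets of \eqref{ode} such a measure can charge.

One expects only stable sets to be charged. Freidlin and Wentzell \cite{FW} established this on compact manifolds, when finitely many equivalent classes contain the limit sets. Ruelle \cite{Ruelle}, Kifer \cite{Kifer} and Bena\"{\i}m \cite{Benaim} proved results of the same kind for other classes of random perturbations. On $\R^r$, Huang, Ji, Liu and Yi \cite{HJLY} and Ji, Shen and Yi \cite{JSY} used Liapunov functions to construct noises that destabilize a given repeller. Dong, Gu and Li \cite{DGL} extended the Freidlin--Wentzell analysis to a class of dissipative systems with finitely many equivalent classes.

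Xu, Chen and Jiang \cite{XCJ} found two local criteria, one for repellers and one for acyclic saddle chains, which need neither a Liapunov function nor a finiteness condition. They assume that \eqref{sde} satisfies a uniform large deviations principle. Jiang, Wang, Zhai and Zhang \cite{JWZZ} later allowed degenerate noise, again by way of such a principle. Attali \cite{Attali} avoids large deviations in a different problem, that of excluding unstable fixed points of discrete-time systems with a global Liapunov function.

The purpose of this paper is to prove the two criteria of \cite{XCJ}, with their exponential bounds, directly from \eqref{sde}. The idea is as follows. Let $N$ be a small neighborhood of an attractor or a repeller. For a suitable time $\tau$, the stationary process changes sides of $N$ between times $0$ and $\tau$ with probability $O(e^{-c/\eps^2})$. By stationarity the same exponent $c$ serves for every time $n\tau$. If some path from a point $y$ changes sides with action less than $c/2$, a change of measure then shows that the process is seldom near $y$.

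Several ingredients are known. Comparing the probabilities of entering and leaving a set under a stationary measure is an old device (cf.\ \cite{Kifer,Benaim}). It underlies the proofs in \cite{XCJ} and is the organizing principle of Puhalskii \cite{Puh}. The change of measure, and the forward-time form of our Gronwall estimate, are standard in small-noise theory \cite{FW,DZ}. The reduction of a saddle chain to a condition on the quasipotential is taken from \cite{XCJ}. Our contribution is to run the pathwise estimate in both directions of time, and to let stationarity take the place of lower bounds for the quasipotential.

\section{Preliminaries and Notations}

The standing assumptions are those of \cite{XCJ}: $b$ and $\sigma$ are locally Lipschitz, $\sigma(x)$ is an invertible $r\times r$ matrix for each $x$, and the solutions of \eqref{sde} and \eqref{ode} do not explode in forward time. We write $\mu^\eps$ for an arbitrary stationary probability measure of \eqref{sde}. No constant below depends on its choice.

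Let $B_\delta(x)$ be the open ball of radius $\delta$ about $x$, and let $(K)_\delta=\{x:\mathrm{dist}(x,K)<\delta\}$. Matrices carry the operator norm. The flow of \eqref{ode} is $\Psi_t$, and $\alpha(x)$, $\omega(x)$ are the limit sets of $x$. A nonempty compact set $\Lambda$ with $\Psi_t(\Lambda)=\Lambda$ for all $t\ge0$ is an \emph{attractor} if $\mathrm{dist}(\Psi_t(x),\Lambda)\to0$ as $t\to+\infty$, uniformly for $x$ in some neighborhood of $\Lambda$. It is a \emph{repeller} if the same holds as $t\to-\infty$. In either case the neighborhood is called \emph{fundamental}.

For $u\in L^2([0,T],\R^r)$, a \emph{$u$-path} is an absolutely continuous $\varphi:[0,T]\to\R^r$ such that
\[
\dot\varphi=b(\varphi)+\sigma(\varphi)u\quad\text{a.e.}
\]
Thus the $0$-paths are the orbit segments of \eqref{ode}. The \emph{action} of a $u$-path is
\[
S_T(\varphi)=\frac12\int_0^T|u|^2\,\dd t=\frac12\int_0^T\big|\sigma(\varphi)^{-1}(\dot\varphi-b(\varphi))\big|^2\,\dd t ,
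\]
and $S_T(\varphi)=+\infty$ if $\varphi$ is not a $u$-path for any $u$. This is the usual Freidlin--Wentzell functional. The \emph{quasipotential} is
\[
V(x,y)=\inf\{S_T(\varphi):T\ge0,\ \varphi(0)=x,\ \varphi(T)=y\},
\]
and $V(x,D)=\inf_{y\in D}V(x,y)$. A set $D$ is an \emph{equivalent class} if $V=0$ on $D\times D$. The following facts are standard.

\begin{lemma}\label{V}
{\rm(i)} $V(x,z)\le V(x,y)+V(y,z)$.

{\rm(ii)} For each ball $B$ there is $L_B$ such that $V(x,y)\le L_B|x-y|$ for $x,y\in B$.

{\rm(iii)} If $p\in\alpha(x)\cup\omega(x)$ and $q\in\omega(x)$, then $V(p,q)=0$.
\end{lemma}
\begin{proof}
For (i), concatenate paths. For (ii), traverse the segment from $x$ to $y$ at unit speed and note that $b$ and $\sigma^{-1}$ are bounded on $B$. For (iii), take $s_k\le t_k$ with $p_k=\Psi_{s_k}(x)\to p$ and $q_k=\Psi_{t_k}(x)\to q$. Since $V(p_k,q_k)=0$, parts (i) and (ii) give $V(p,q)\le V(p,p_k)+V(q_k,q)\to0$.
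\end{proof}

Besides It\^o's formula, we use two facts from stochastic calculus \cite[Chapters IV and VIII]{RY}. Let $w$ be a Wiener process for a filtration $(\mathcal F_t)$.

\smallskip
\noindent\emph{The exponential martingale inequality.} Let $M_t=\int_0^tH_s\,\dd w_s$ take values in $\R^r$, where $H$ is progressively measurable and $|H|\le C$. Then for $\lambda>0$,
\begin{equation}\label{expo}
\PP\Big(\max_{t\le T}|M_t|>\lambda\Big)\le 2r\exp\Big\{-\frac{\lambda^2}{2rC^2T}\Big\}.
\end{equation}
This is the scalar inequality applied to each coordinate at level $\lambda/\sqrt r$.

\smallskip
\noindent\emph{The Cameron--Martin--Girsanov theorem.} Let $u\in L^2([0,T],\R^r)$ be deterministic, let $S=\frac12\int_0^T|u|^2\,\dd t$, and put
\begin{equation}\label{Z}
Z=\exp\Big\{\frac1\eps\int_0^Tu\cdot\dd w-\frac S{\eps^2}\Big\},\qquad \dd\QQ=Z\,\dd\PP .
\end{equation}
Then $\QQ$ is a probability measure that agrees with $\PP$ on $\mathcal F_0$, and under $\QQ$ the process $\tilde w_t=w_t-\eps^{-1}\int_0^tu\,\dd s$ is an $(\mathcal F_t)$-Wiener process on $[0,T]$. Under $\PP$ the integral in \eqref{Z} is a centered Gaussian variable with variance $2S$, so $\EE Z^2=e^{2S/\eps^2}$.

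\section{Main Results}

The first criterion involves the following property of a set $\mathcal R$, introduced in \cite{XCJ}.

\smallskip
${\bf(P_{\mathcal R})}$ Given $\eta>0$, one can find an open set $U\supset\mathcal R$ and a time $T^*$ such that every point of $\mathcal R$ is joined to $U^c$ by a path of duration at most $T^*$ and action less than $\eta$.

\begin{theorem}\label{repeller}
Let $\mathcal R$ be a repeller with the property ${\bf(P_{\mathcal R})}$. Then there are an open set $U_0\supset\mathcal R$ and constants $\kappa,\eps_*>0$ such that
\[
\mu^\eps(U_0)\le e^{-\kappa/\eps^2},\qquad 0<\eps<\eps_* .
\]
Every limit measure vanishes on $U_0$.
\end{theorem}

\begin{theorem}\label{saddle}
Let $\mathcal S_1,\dots,\mathcal S_m$ be compact equivalent classes, all disjoint from an attractor $\mathcal A=\mathcal S_{m+1}$. Suppose that there are points $x_1,\dots,x_m$ with
\[
\emptyset\ne\alpha(x_i)\subset\mathcal S_i,\qquad\emptyset\ne\omega(x_i)\subset\mathcal S_{i+1},\qquad i=1,\dots,m.
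\]
Then there are an open set $U\supset\mathcal S_1\cup\dots\cup\mathcal S_m$ and constants $\kappa,\eps_*>0$ such that
\[
\mu^\eps(U)\le e^{-\kappa/\eps^2},\qquad 0<\eps<\eps_* .
\]
Every limit measure vanishes on $U$.
\end{theorem}

These are Theorems 3.1 and 3.2 of \cite{XCJ} with two assumptions removed. One is the uniform large deviations principle, in either the Freidlin--Wentzell or the Dembo--Zeitouni form. The other is Hypothesis 2.2 of that paper, which bounds the action away from zero on certain closed sets of paths. That the limit sets in Theorem \ref{saddle} are nonempty is implicit in \cite{XCJ}, where the proof picks a point from each of them.

The original proof first shows that a path of any duration needs a definite action to move against the flow, with one lemma for repellers and another for attractors. It then treats the two theorems separately, using families of comparison paths and, for the repeller, stopping times and a partition of $\R^r$ into three regions. Each argument is given once for each form of the large deviations principle. Below, Lemma \ref{key} and Theorem \ref{general} replace all of these steps.

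\section{The Proofs of the Main Results}

The key lemma says that, outside an event of exponentially small probability, a diffusion that is close to a $u$-path at \emph{one} time is close to it at \emph{all} times. The exceptional event is the same for all $u$-paths in a given compact set. We may therefore choose the $u$-path after seeing the whole trajectory, for example by matching its final point.

\begin{lemma}\label{key}
Fix $T>0$, $u\in L^2([0,T],\R^r)$, a compact set $K$ and $\delta>0$. There exist $\rho,c>0$ with the following property. Let $\eps>0$, and let $Y$ be a solution on $[0,T]$, with any initial law, of
\begin{equation}\label{controlled}
\dd Y_t=\big(b(Y_t)+\sigma(Y_t)u(t)\big)\,\dd t+\eps\sigma(Y_t)\,\dd w_t .
\end{equation}
Then there is an event $E$ of probability at most $2re^{-c/\eps^2}$ outside which, for every $u$-path $\varphi$ with values in $K$,
\[
\min_{t\le T}|Y_t-\varphi(t)|\le\rho\quad\Longrightarrow\quad\max_{t\le T}|Y_t-\varphi(t)|<\delta .
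\]
\end{lemma}

\begin{proof}
Let $L$ be a Lipschitz constant for $b$ and $\sigma$ on $(K)_{2\delta}$, and let $f:\R^r\to\R^r$ be smooth and compactly supported with $f(x)=x$ on $(K)_{2\delta}$. Put
\[
\rho=\frac\delta4\exp\Big\{-L\int_0^T(1+|u|)\,\dd t\Big\},\qquad M_t=\int_0^tDf(Y_s)\sigma(Y_s)\,\dd w_s ,
\]
and $E=\{\eps\max_{t\le T}|M_t|>\rho\}$. The function $Df\,\sigma$ is bounded by some $C>0$, so \eqref{expo} gives the required bound on $\PP(E)$ with $c=\rho^2/(2rC^2T)$. By It\^o's formula for $f(Y)$, outside a null set, which we add to $E$,
\begin{equation}\label{incr}
Y_{t}-Y_s=\int_s^{t}\big(b(Y_v)+\sigma(Y_v)u(v)\big)\,\dd v+\eps(M_{t}-M_s)
\end{equation}
for all $s,t$ between which $Y$ stays in $(K)_{2\delta}$.

Fix an outcome outside $E$ and a $u$-path $\varphi$ in $K$. Let $g=|Y-\varphi|$ and suppose that $g(s)\le\rho$. If $\max g\ge\delta$, let $t$ be a time nearest to $s$ with $g(t)=\delta$. Between $s$ and $t$ we have $g\le\delta$, so $Y$ stays in $(K)_{2\delta}$. Subtracting the equation for $\varphi$ from \eqref{incr} gives
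\[
g(\theta)\le3\rho+L\Big|\int_s^\theta(1+|u(v)|)\,g(v)\,\dd v\Big|\qquad\text{for $\theta$ between $s$ and $t$.}
\]
Gronwall's inequality, applied forward if $t>s$ and backward if $t<s$, yields $g(t)\le3\delta/4$. This is a contradiction.
\end{proof}

Both main results follow from the next theorem. Its case (A) is \cite[Theorem 4.3]{XCJ}, again without the two assumptions mentioned above.

\begin{theorem}\label{general}
Suppose that either

{\rm(A)} $\Lambda$ is an attractor and $\Sigma=\{y\notin\Lambda:V(y,\Lambda)=0\}$, or

{\rm(R)} $\Lambda$ is a repeller and $\Sigma=\{y\in\Lambda:V(y,\Lambda^c)=0\}$.

\noindent Then each compact subset of $\Sigma$ has an open neighborhood $U$ such that $\mu^\eps(U)\le e^{-\kappa/\eps^2}$ for some $\kappa>0$ and all small $\eps$. Every limit measure vanishes on $U$, and hence its support is disjoint from $\Sigma$.
\end{theorem}

\begin{proof}
Fix $y\in\Sigma$. Read $\pm$ as $+$ in case (A) and as $-$ in case (R). Choose $\delta>0$ so that $(\Lambda)_{3\delta}$ is a fundamental neighborhood and, in case (A), does not contain $y$. Put $N=(\Lambda)_{2\delta}$ and choose $\tau>0$ with
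\begin{equation}\label{trap}
\Psi_{\pm\tau}(N)\subset(\Lambda)_\delta .
\end{equation}
Let $X$ be the stationary solution of \eqref{sde} with initial law $\mu^\eps$, and let
\[
D_n=\{\text{exactly one of $X_0$ and $X_{n\tau}$ lies in $N$}\}.
\]

\emph{Step 1. There is $c>0$ such that}
\begin{equation}\label{cross}
\PP(D_n)\le4rn\,e^{-c/\eps^2}\qquad\text{\emph{for all $n\ge1$ and $\eps>0$.}}
\end{equation}
Apply Lemma \ref{key} to $X$, with $T=\tau$, $u=0$, the present $\delta$ and the compact set $K=\{\Psi_{\pm t}(x):x\in\overline N,\ 0\le t\le\tau\}$. This gives $c$ and $E$. Outside $E$, \eqref{trap} yields the following implications.
\begin{itemize}
\item[(A)] If $X_0\in N$, then $X_\tau\in N$: compare $X$ with $\varphi(t)=\Psi_t(X_0)$.
\item[(R)] If $X_\tau\in N$, then $X_0\in N$: compare $X$ with $\varphi(t)=\Psi_{t-\tau}(X_\tau)$.
\end{itemize}
So $E$ contains one of the events $\{X_0\in N,X_\tau\notin N\}$ and $\{X_0\notin N,X_\tau\in N\}$. Both have probability $\mu^\eps(N)-\PP(X_0\in N,X_\tau\in N)$, and therefore $\PP(D_1)\le2\PP(E)$. On $D_n$ there is some $k\in\{0,\dots,n-1\}$ for which exactly one of $X_{k\tau}$ and $X_{(k+1)\tau}$ lies in $N$. By stationarity $\PP(D_n)\le n\PP(D_1)$, which proves \eqref{cross}.

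\smallskip
\emph{Step 2. A path from $y$ that changes sides with small action.}
Since $y\in\Sigma$, there is a $u$-path $\varphi$ starting at $y$, with $S:=\frac12\int|u|^2\,\dd t<c/2$, whose final point $z$ lies in $\Lambda$ in case (A) and outside $\Lambda$ in case (R). Continue it along the orbit of $z$, extending $u$ by zero. This leaves $S$ unchanged. In case (A) that orbit stays in $\Lambda$. In case (R) we have $\mathrm{dist}(z,\Lambda)>0$, so for all large $t$ the set $\Psi_{-t}((\Lambda)_{3\delta})$ misses $z$; that is, $\Psi_t(z)\notin(\Lambda)_{3\delta}$. In both cases we may thus stop at a time $T=n\tau$ such that
\begin{equation}\label{ends}
\text{one of $\varphi(0)$, $\varphi(T)$ lies in $\Lambda$ and the other lies outside $(\Lambda)_{3\delta}$.}
\end{equation}

\emph{Step 3. Change of measure.}
Define $\QQ$ by \eqref{Z} with this $u$. Under $\QQ$, the process $X$ solves \eqref{controlled} driven by $\tilde w$, and $X_0$ still has law $\mu^\eps$. Apply Lemma \ref{key} under $\QQ$, with $K=\varphi([0,T])$ and the same $\delta$, to obtain $\rho'$, $c'$ and $E'$. If $X_0\in B_{\rho'}(y)$ and $E'$ does not occur, then $X$ stays within $\delta$ of $\varphi$ on $[0,T]$, and so $D_n$ occurs by \eqref{ends}. The Cauchy--Schwarz inequality and \eqref{cross} now give
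\begin{align*}
\mu^\eps\big(B_{\rho'}(y)\big)&\le\QQ(E')+\QQ(D_n)\le\QQ(E')+\big(\EE Z^2\big)^{1/2}\,\PP(D_n)^{1/2}\\
&\le2r\,e^{-c'/\eps^2}+2\sqrt{rn}\;e^{-(c/2-S)/\eps^2}.
\end{align*}
Here $\rho'$, $c'$, $n$ and $c/2-S$ are positive and independent of $\eps$.

A compact subset of $\Sigma$ is covered by finitely many such balls. Let $U$ be their union, and take $\kappa>0$ smaller than all the corresponding numbers $c'$ and $c/2-S$. Then $\mu^\eps(U)\le e^{-\kappa/\eps^2}$ for small $\eps$. Finally, if $\mu^{\eps_j}\to\mu$ weakly with $\eps_j\to0$, then $\mu(U)\le\liminf_j\mu^{\eps_j}(U)=0$ because $U$ is open.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{repeller}]
The property ${\bf(P_{\mathcal R})}$ gives $V(y,\mathcal R^c)=0$ for every $y\in\mathcal R$. Apply case (R) of Theorem \ref{general} to the compact set $\Sigma=\mathcal R$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{saddle}]
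Pick $p_j\in\alpha(x_j)$ and $q_j\in\omega(x_j)$ for each $j$, and let $y\in\mathcal S_i$ with $i\le m$. Then $V$ vanishes on each consecutive pair of the sequence
\[
y,\ p_i,\ q_i,\ p_{i+1},\ q_{i+1},\ \dots,\ p_m,\ q_m .
\]
For the pairs $(p_j,q_j)$ this is Lemma \ref{V}(iii), and every other pair lies in a single equivalent class. Since $q_m\in\mathcal A$, Lemma \ref{V}(i) gives $V(y,\mathcal A)=0$. Apply case (A) of Theorem \ref{general} to the compact set $\mathcal S_1\cup\dots\cup\mathcal S_m\subset\Sigma$.
\end{proof}

\section{Applications}

In \cite[Section 5]{XCJ} the two criteria are applied to Morse--Smale, Axiom A and gradient-like systems and to many examples. Wherever they are invoked there, a large deviations principle no longer has to be checked. Those applications also use three sufficient conditions for ${\bf(P_{\mathcal R})}$, given in \cite[Proposition 4.1]{XCJ}. Because the condition in Theorem \ref{general} is pointwise, these cases now take only a few lines.

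\begin{cor}
The conclusion of Theorem \ref{repeller} holds for a repeller $\mathcal R$ in each of the following cases:

{\rm(i)} $\mathcal R$ has empty interior, for instance Lebesgue measure zero;

{\rm(ii)} $\mathcal R$ is an equivalent class;

{\rm(iii)} $\mathcal R$ is topologically transitive, that is, it is the closure of the forward orbit of one of its points;

{\rm(iv)} there are $x_0\in\mathcal R$ and $z_0\notin\mathcal R$ with $V(y,x_0)=V(x_0,z_0)=0$ for all $y\in\mathcal R$.
\end{cor}
\begin{proof}
By Theorem \ref{general} it suffices to show that $V(y,\mathcal R^c)=0$ for all $y\in\mathcal R$. By Lemma \ref{V}(ii) this holds on $\partial\mathcal R$, which is a nonempty subset of $\mathcal R$. This settles (i), and Lemma \ref{V}(i) then settles (ii) and (iv). In case (iii), let the forward orbit of $x$ be dense in $\mathcal R$. For every $t\ge0$ the forward orbit of $\Psi_t(x)$ is dense in $\Psi_t(\mathcal R)=\mathcal R$. Hence $\mathcal R=\omega(x)$, which is an equivalent class by Lemma \ref{V}(iii).
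\end{proof}

\begin{remark}
The proofs of Lemma \ref{key} and Theorem \ref{general} never invert $\sigma$. They remain valid for a locally Lipschitz $r\times d$ matrix $\sigma$ of any rank, with $w$ and $u$ taking values in $\R^d$, if $S_T(\varphi)$ is defined as the infimum of $\frac12\int_0^T|u|^2\,\dd t$ over all $u$ for which $\varphi$ is a $u$-path. Nondegeneracy is needed only in Lemma \ref{V}, to verify that a given point belongs to $\Sigma$. See \cite{JWZZ} for the treatment of degenerate noise by large deviations.
\end{remark}

\end{document}
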